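\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{keyprop}[lemma]{Key Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remE}{Remark E}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}

\title{The extensions of $A_5$, finite or infinite, acting on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

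\begin{document}

\begin{abstract}
We classify the groups $G$ which act faithfully on a complex K3 surface and contain $A_5$ as a normal subgroup, assuming neither that $G$ is finite nor that the surface is projective. There are exactly thirteen such groups, five of them infinite, and we determine how they can act on the $2$-form. We also find all transcendental values of such groups in every positive characteristic $p$. They can be as large as $p^2+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Except in Theorem D, a \textbf{K3 surface} $X$ is a compact complex one, projective or not. A group $G\subseteq\Aut(X)$ acts on the $2$-form by a character: $g^*\omega_X=\alpha(g)\omega_X$. The order $I(G)$ of $\alpha(G)$, which may be infinite, is the \textbf{transcendental value} of $G$. The group is \textbf{symplectic} if $I(G)=1$.

By Mukai [Mu] and Xiao [Xi], the non-trivial finite perfect groups acting on K3 surfaces are $A_5$, $L_2(7)$, $A_6$ and $M_{20}$. Zhang [Z1] studied their finite extensions. He stated that a finite $G$ with normal subgroup $A_5$ is $A_5$, $S_5$, $A_5\times C_2$ or $S_5\times C_2$, and that $I(G)\le4$ for every finite non-solvable $G$. These statements need correction: the classical surfaces in Example 1.1 give finite extensions of $A_5$ with $I(G)=3,4,6$. The finite case has since been settled by Brandhorst and Hashimoto [BHa] for the three larger groups, and in general by the computer-aided classification of Brandhorst and Hofmann [BHo].

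Of the four perfect groups, only $A_5$ can have an infinite normalizer in $\Aut(X)$, and infinite groups lie outside these classifications. Our first result gives the list with no hypothesis on $G$ or on $X$.

\begin{thmA}
Let $G$ be any group acting faithfully on a K3 surface and having a normal subgroup isomorphic to $A_5$. Then $G$ is one of thirteen groups. The pairs $(G,I(G))$ which occur are exactly the following.
\[
\begin{array}{l|l}
G\text{ finite}&I(G)\\ \hline
A_5&1\\
S_5&1,\ 2\\
A_5\times C_2,\ \ S_5\times C_2&2\\
A_5\times C_3&3\\
A_5:C_4&4\\
A_5\times C_6,\ \ S_5\times C_3&6
\end{array}
\qquad
\begin{array}{l|l}
G\text{ infinite}&I(G)\\ \hline
A_5\times\Z&1,\ 2,\ \infty\\
A_5:\Z&1,\ 2,\ 4,\ \infty\\
A_5\times D_\infty&2\\
(A_5\times C_2)*_{A_5}S_5&2\\
S_5*_{A_5}S_5&1,\ 2
\end{array}
\]
\end{thmA}

The infinite groups with $I(G)>2$ can be described arithmetically. Write $(2+\sqrt3)^n=x_n+y_n\sqrt3$ with integers $x_n,y_n$. Let $\cO=\Z[\zeta]$, where $\zeta$ is a primitive cube root of $1$. Let $\mathcal J$ be the set of all $J\in\Z[\sqrt{-3}]$ such that $J-4$ is a square in $\cO/5\cO$ and $J=\pm ds^2$ for some $d\in\{1,2,5,10\}$ and $s\in\cO$.

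\begin{thmB}
In Theorem A, let $G$ be infinite with $I(G)>2$. Let $g$ generate $G/A_5$, and let $\lambda$ be its spectral radius on $H^2(X,\Z)$.
\begin{enumerate}
\item For $I(G)=4$, the transcendental lattices and spectral radii which occur are exactly $T_X=\langle2m\rangle^{\oplus2}$ and $\lambda=(2+\sqrt3)^n$, where $n\ge1$ and $m>1$ is an odd divisor of $x_n$.
\item For $I(G)=\infty$, the surface is not projective. A number $z\in\C$ occurs as $\lambda\,\alpha(g)$ if and only if $|z|>1$, $(z/|z|)^4\ne1$ and $z+z^{-1}+2\in\mathcal J$.
\end{enumerate}
\end{thmB}

Next we allow any of the four perfect groups and drop normality. Let $\mathcal K$ be the set of positive integers divisible neither by $9$ nor by a prime $\equiv2\pmod3$.

\begin{thmC}
Let $G$ be any group acting faithfully on a K3 surface $X$ and containing a non-trivial finite perfect subgroup $H$.
\begin{enumerate}
\item We have $I(G)\in\{1,2,3,4,6,\infty\}$.
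\item If $I(G)=\infty$, or if $G$ is infinite and normalizes $H$, then $H\cong A_5$ is normal and Theorem A applies.
\item A surface $X$ carries such a $G$ with $I(G)=3$ or $6$ if and only if $T_X\cong A_2(10k)$ with $k\in\mathcal K$. It carries one with $I(G)=4$ if and only if $T_X\cong\langle2dk\rangle^{\oplus2}$ with $d\mid10$ and $k\in\mathcal K$.
\end{enumerate}
\end{thmC}

In positive characteristic, finite symplectic groups are studied in [DK] and [OS], and finite extensions of the maximal ones on the superspecial surface in [Fr]. For arbitrary extensions of $A_5$ we obtain the following, which includes the wild characteristics.

\begin{thmD}
Fix an algebraically closed field of characteristic $p>0$. The transcendental values of the groups, finite or not, which act faithfully on K3 surfaces over it and have $A_5$ as a normal subgroup are exactly the positive integers $I$ prime to $p$ such that one of the following holds:
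\begin{enumerate}
\item $I$ divides $4$, $6$ or $p+1$;
\item $p\equiv2\pmod3$, $p\ne5$ and $I$ divides $p^2+1$, where $I$ must be odd if $p\equiv71$ or $119\pmod{120}$.
\end{enumerate}
\end{thmD}

\begin{remE}
(1) The finite half of Theorem A is covered by [BHo], and we claim no novelty for it. We include a short proof. As for [Z1], our Example 1.1(3) contradicts its Lemma 1.2(2), and Example 1.1(1) contradicts the exclusion of $I(G)=3$ quoted there from [Z2].

(2) Theorem B(1) gives infinitely many surfaces, since $x_n$ is odd for even $n$. The first has $m=7$ and $n=2$. It is the surface with an action of $L_2(7).\mu_4$ studied in [OZ].

(3) In characteristic $p$ we determine only the transcendental values. In general there is no finite list of groups there (Remark 4.4).
\end{remE}

Our main tools are the Torelli theorems and Nikulin's discriminant forms. As in [BHa], we classify extensions through their action on the invariant lattice. For $A_5$ this lattice is indefinite, and its isometry group is commensurable with the Bianchi group of $\Q(\sqrt{-3})$. The work lies in finding how an isometry acts on $A_5$ (1.4) and when it preserves a K\"ahler cone (2.1 and 2.3). The construction of automorphisms of infinite order from lattices, and the gluing in (3.3), follow McMullen [Mc1, Mc2]. The alternative between $\Z$ and $D_\infty$ is familiar from Picard number two [GLP]. For the general structure of $\Aut(X)$ with $X$ non-projective, see Oguiso [Og].

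\medskip
\noindent\textbf{Notation.}

\noindent\textbf{1.} $C_n$ is the cyclic group of order $n$, $D_\infty=C_2*C_2$, and $*_{A_5}$ denotes the amalgamated product. In the semi-direct products $A_5:C_4$ and $A_5:\Z$ a generator acts as a transposition.

\noindent\textbf{2.} For an even lattice $\Lambda$ we put $Q(v)=v^2/2$ and $A_\Lambda=\Lambda^\vee/\Lambda$. The \emph{length} of $A_\Lambda$ is its least number of generators. $U$ is the hyperbolic plane, and the root lattice $A_2$ is positive definite. The \emph{coinvariant lattice} of a group is the orthogonal complement of its invariant lattice.

\noindent\textbf{3.} The reflection in $v$ is $r_v(x)=x-(x\cdot v)v/Q(v)$. Its spinor norm is $Q(v)$.

\section{Preparations and examples}

\noindent\textbf{(1.0).} Let $L$ be the K3 lattice. We use the following facts.

\smallskip
\noindent\textbf{1.0A} [Hu]. Every oriented positive plane in $L_\R$ is the period of a marked K3 surface $X$. The group $\Aut(X)$ is the group of Hodge isometries taking some K\"ahler class to a K\"ahler class. A class in the positive cone is K\"ahler if and only if it is positive on all smooth rational curves. The K\"ahler cone is a chamber for the Weyl group of $\NS(X)$, which permutes the chambers simply transitively.

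\smallskip
\noindent\textbf{1.0B} [Ni1, Mu, Xi]. A finite subgroup of $O(L)$ comes from a symplectic action if and only if its coinvariant lattice is negative definite and has no $(-2)$-vectors. Its elements then have order at most $8$, and those of order $2,3,5$ have trace $6,4,2$. The finite symplectic groups properly containing $A_5$ are $S_5$, $A_6$ and $M_{20}$. For these and for $L_2(7)$ the invariant lattice is positive definite of rank $3$.

\smallskip
\noindent\textbf{1.0C} [Ha, Main Theorem and the tables, Nos.~55 and 74]. The action of $A_5$ on $L$ is unique up to conjugacy. Its invariant lattice has signature $(3,1)$ and determinant $-300$. The invariant lattice of $L_2(7)$ has Gram matrix
\[
\left(\begin{smallmatrix}2&1&0\\1&4&0\\0&0&28\end{smallmatrix}\right)
\quad\text{or}\quad
\left(\begin{smallmatrix}4&2&2\\2&8&1\\2&1&8\end{smallmatrix}\right).
\]

\noindent\textbf{1.0D} [Ni2, 1.10.2 and 1.14.2]. An even lattice with prescribed signature and discriminant form exists if their signatures agree modulo $8$ and the rank exceeds the length. An even indefinite lattice $\Lambda$ whose rank exceeds the length of $A_\Lambda$ by at least $2$ is determined by these data, and $O(\Lambda)\to O(A_\Lambda)$ is onto.

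\begin{example}
(1) The form $f=st(s^{10}+11s^5t^5-t^{10})$ is invariant under the binary icosahedral group. So $A_5$ acts on the elliptic K3 surface $y^2=x^3+f(s,t)$, which is studied in [Sh]. It commutes with $(x,y)\mapsto(\zeta x,-y)$, which multiplies $dx\wedge dt/y$ by $-\zeta$. Thus $A_5\times C_6$ acts with $I=6$, and $A_5\times C_3$ with $I=3$.

(2) Put $\pi_j=x_1^j+\dots+x_5^j$. In $\mathbf P^5$ consider the K3 surfaces
\[
\pi_1=\pi_2+w^2=\pi_3=0\qquad\text{and}\qquad \pi_1=\pi_2=\pi_3+w^3=0 .
\]
They are cyclic covers of smooth surfaces, branched along Bring's curve; the first appears in [Mu] and [Z1]. A linear map fixing the equations acts on the $2$-form by its determinant. So $S_5\times C_2$ acts on the first, and its subgroups give all the finite pairs of Theorem A with $I\le2$. The group $S_5\times C_3$ acts on the second with $I=6$.

(3) Let $X$ be the minimal resolution of the double cover of the quintic del Pezzo surface branched along its ten lines (Vinberg's surface [Vi]). The lifts of the automorphism group $S_5$ of the base form a group $G$ of order $240$. On the model $w^2=xy(x-1)(y-1)(x-y)$, the element $g_4:(x,y,w)\mapsto(y,x,iw)$ of $G$ multiplies $dx\wedge dy/w$ by $i$. Hence $\alpha^2$ is the sign character of $S_5$, $\ker\alpha\cong A_5$, and $g_4$ lifts a transposition. Thus $G=A_5:C_4$ and $I=4$.

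Let $D$ be the sum of the ten disjoint ramification curves, and $E$ the sum of the fifteen disjoint exceptional curves. Both are $G$-invariant, and $Q(D)=-10$, $Q(E)=-15$.
\end{example}

From now on we fix $H=A_5\subset O(L)$ as in (1.0C). Let $M$ and $K$ be its invariant and coinvariant lattices. Call a primitive $v\in M$ \textbf{reflective} if $Q(v)\neq0$ and $r_v\in O(M)$; equivalently, $v\in Q(v)M^\vee$. For $\ell=2,3,5$ let $R_\ell=(M\cap\ell M^\vee)/\ell M$ be the radical of $M/\ell M$, with the quadratic form $Q/\ell \bmod \ell$. Division by $\ell$ identifies it with the $\ell$-part of $A_M$.

\begin{lemma}
\textup{(1)} $M\cong U\oplus A_2(10)$. That is, $M=\{(x,y,\beta)\in\Z^2\oplus\cO\}$ with $Q=xy+10\Nm(\beta)$.

\textup{(2)} For $\ell=2,5$, the space $R_\ell$ is an anisotropic plane and $(M/\ell M)/R_\ell=U/\ell U$. The space $R_3$ is a line on which $Q/3$ takes the values $0,1$. In all three cases, a vector representing a non-zero element of $R_\ell$ has $x\equiv y\equiv0\pmod\ell$ and $\ell^2\nmid Q$.

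\textup{(3)} If $v$ is reflective, then $Q(v)$ divides $30$ and $Q(v)\ne-3$. On $R_\ell$, the map $r_v$ is the reflection in $v$ if $\ell\mid Q(v)$, and the identity otherwise.
\end{lemma}

\begin{proof}
In Example 1.1(1), a fibre and the zero section span $U\subset M$. Its complement in $M$ is positive definite of rank $2$ and has an isometry of order $3$. So it is $A_2(m)$ with $3m^2=300$. This proves (1). Now $R_\ell=\cO/\ell\cO$ for $\ell=2,5$, and $R_3$ is spanned by $(0,0,\sqrt{-3})$. This gives (2), and (3) follows from (2) and the formula for $r_v$.
\end{proof}

\begin{lemma}
\textup{(1)} $A_2(m)$ embeds primitively in $M$ if and only if $m=10k$ with $k\in\mathcal K$. The lattice $\langle2m\rangle^{\oplus2}$ does so if and only if $m=dk$ with $d\mid10$ and $k\in\mathcal K$.

\textup{(2)} If $g\in O(M)$ acts with order $4$ on a primitive sublattice $\langle2m\rangle^{\oplus2}$, then $m$ is prime to $30$.
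\end{lemma}

\begin{proof}
(1) Let $T\subset M$ be one of these lattices, and let $\ell\mid m$ be prime. Then $Q$ vanishes on the plane $T/\ell T\subset M/\ell M$. If $\ell\ge7$, this makes $M/\ell M$ split, so $-3$ is a square modulo $\ell$ and $\ell\equiv1\pmod3$. If $\ell\le5$, the non-degenerate quotient of $M/\ell M$ has dimension at most $3$. Hence $T/\ell T$ meets $R_\ell$ non-trivially, and $\ell^2\nmid m$ by (1.2). Finally, if $T=A_2(m)$ and $\ell\in\{2,5\}$ does not divide $m$, then the anisotropic plane $T/\ell T$ maps isomorphically to $U/\ell U$, which is absurd.

Conversely, each listed form primitively represents $10k$, so it is equivalent to some $Ax^2+Bxy+10ky^2$. Since $k\in\mathcal K$, we have $k=\Nm(\beta)$ with $\beta\in\cO$ primitive. The vectors $(1,A,0)$ and $(0,B,\beta)$ give the embedding.

(2) If $\ell\le5$ divides $m$, then $(T/\ell T)\cap R_\ell$ is non-zero and $g$-stable. For $\ell=3$ this is impossible, since $g$ acts irreducibly on $T/3T$. For $\ell=2,5$ the intersection contains an eigenvector of $g$. Such a vector is isotropic for $x^2+y^2$, so $\ell^2$ divides its value of $Q$, contrary to (1.2).
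\end{proof}

Let $\cN$ be the normalizer of $H$ in $O(L)$. For $g\in\cN$ put $\eps(g)=1$ or $-1$ according as $g$ induces an inner or an outer automorphism of $H$. For $g\in O(M)$ let $\theta(g)=\pm1$ be the Legendre symbol of the spinor norm of $g$ on $(M/5M)/R_5=U/5U$. The surjectivity below may be compared with the tables in [HM]; we derive it, together with $\eps$, from the examples.

\begin{prop}
\textup{(1)} The maps $\cN\to O(A_K)$ and $\cN\to O(M)$ are onto, and the second has kernel $H$.

\textup{(2)} We have $\eps=\theta$. In particular $\eps(-1)=1$, and for reflective $v$ we have $\eps(r_v)=-1$ exactly when $Q(v)\in\{2,-2,3\}$.

\textup{(3)} In the situation of \textup{(1.3)(2)}, an isometry of $M$ acting on $\langle2m\rangle^{\oplus2}$ as $g^j$ has $\eps=(-1)^j$.
\end{prop}

\begin{proof}
(1) The kernel is finite, contains $H$ and has coinvariant lattice $K$. So it equals $H$ by (1.0B). If $g\in\cN$ is trivial on $A_M\cong A_K$, then $\mathrm{id}_M\oplus g|_K$ lies in this kernel, whence $\eps(g)=1$. Thus $\eps$ factors through the image $\Pi$ of $\cN$ in
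\[
O(A_M)=O(R_2)\times O(R_3)\times O(R_5).
\]
The three factors are $S_3$, $\{\pm1\}$ and a dihedral group of order $12$.

In Example 1.1(3), the product of the reflections in the components of $D$ commutes with $H$ and restricts to $r_D$ on $M$. The same holds for $E$. The element $g_4$ fixes $D$ and $E$, whose orthogonal complement in $M$ is unimodular at $3$ and $5$ by (1.3)(2). So $g_4$ is trivial on $R_3$ and $R_5$. Since $\eps(g_4)=-1$, it is not trivial on $R_2$. Adding $-1$ and the element of order $3$ from Example 1.1(1), we obtain these elements of $\Pi$:
\[
(t,1,1),\quad(t',1,\rho),\quad(1,-1,\rho'),\quad(1,-1,-1),\quad(c,1,c').
\]
Here $t,t'$ are transpositions and $c,c'$ have order $3$. Only the first element has $\eps=-1$. The maps $\rho,\rho'$ are reflections in vectors of values $-2,-3$, both non-squares modulo $5$. So they are conjugate, and $\rho'\in\langle\rho,c'\rangle$.

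The first element and its commutator with the last generate the first factor. It follows that $\Pi$ contains $(1,1,c')$ and $(1,1,\rho)$, then $(1,-1,1)$, and then $(1,1,-1)$. So $\Pi=O(A_M)$, and every isometry of $M$ extends to an element of $\cN$.

(2) Let $s_2$ be the sign on $O(R_2)$, $s_3$ the action on $R_3$, and $s_5$ the Legendre symbol of the spinor norm on $R_5$. Evaluating on the five generators gives $\eps=s_2s_3s_5$.

For odd $\ell$, the group $O(M\otimes\Z_\ell)$ is generated by reflections [OM, 92:4]. For $\ell=2$ it is generated by reflections and the Eichler transvections attached to $U$. Indeed, an isotropic vector outside $2M^\vee$ has $x$ or $y$ a unit. So these transvections and $O(U\otimes\Z_2)$ move any hyperbolic pair to the standard one, and the isometry groups of $U\otimes\Z_2$ and $A_2\otimes\Z_2$ are generated by reflections. The transvections have trivial spinor norm and act trivially on $R_2$.

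We now check on these local generators, as in (1.2)(3). We find that the rational spinor norm of $g\in O(M)$ has the form $\pm2^a3^b5^c$, and that
\[
s_2(g)=(-1)^a,\qquad s_3(g)=(-1)^b,\qquad \theta(g)s_5(g)=\Bigl(\frac{\pm2^a3^b}{5}\Bigr)=(-1)^{a+b}.
\]
Hence $\theta=s_2s_3s_5=\eps$.

(3) Since $5\nmid m$, the sublattice reduces isomorphically onto $U/5U$. On it $g$ is a product of reflections in vectors with $Q=m$ and $Q=2m$, and $2$ is a non-square modulo $5$.
\end{proof}

\section{The determination of the action on the invariant lattice}

\noindent\textbf{(2.0).} Let $G$ act faithfully on $X$ with $H$ normal. By (1.4), $\bar G=G/H$ embeds in $O(M)$, and
\[
G\cong\{(s,g)\in S_5\times\bar G:\ \operatorname{sgn}(s)=\eps(g)\}.
\]
So $G$ is determined by the pair $(\bar G,\eps)$.

The period of $X$ is an oriented positive plane $P\subset M_\R$. Its complement $P^\perp$ in $M_\R$ has signature $(1,1)$. Let $\cC$ be the component of $\{Q>0\}\subset P^\perp$ which contains K\"ahler classes. The rays of $\cC$ form a hyperbolic line, so we get a map $\tau:\bar G\to\operatorname{Isom}(\R)$. The pair $(\alpha,\tau)$ embeds $\bar G$ discretely in $S^1\times\operatorname{Isom}(\R)$. Hence $\ker\tau$ is finite, and $\tau(\bar G)$ is trivial, $C_2$, $\Z$ or $D_\infty$.

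For any positive plane $P\subset M_\R$ put $T=M\cap P$ and $S=M\cap P^\perp$. Call a reflective vector $v$ \textbf{bad} if $Q(v)<0$ and $Q(v)\ne-2$. By (1.4), these are the negative reflective vectors with $\eps(r_v)=1$.

\begin{lemma}
Let $P\subset M_\R$ be an oriented positive plane, and $\cC$ a component of $\{Q>0\}\subset P^\perp$.

\textup{(1)} $H$ acts on a marked K3 surface with period $P$ for which $\cC$ contains a K\"ahler class.

\textup{(2)} If $S$ has no bad vector, then every element of $\cN$ preserving $\cC$ and the oriented plane $P$ is an automorphism of this surface.

\textup{(3)} If the group $G$ in \textup{(2.0)} is infinite, then $S$ has no bad vector.
\end{lemma}

\begin{proof}
(1) Take a marked surface with period $P$. Since $K$ has no $(-2)$-vectors, a general $\kappa\in\cC$ is orthogonal to no $(-2)$-vector of $\NS(X)$. After changing the marking by a sign and the Weyl group, $\kappa$ is K\"ahler. Now apply (1.0A).

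(2) It suffices to show that every class in $\cC$ is K\"ahler. If not, some $\kappa'\in\cC$ is orthogonal to a smooth rational curve, and hence to its whole $H$-orbit. By the Hodge index theorem the orbit is an $ADE$ configuration. Let $v\in S$ be its sum and $w$ the longest element of its Weyl group. Then $w$ commutes with $H$ and $w(v)=-v$. A vector of $M$ orthogonal to $v$ is orthogonal to each curve of the orbit, so $w|_M=r_v$. Thus $\eps(r_v)=1$, and $v$ is a multiple of a bad vector.

(3) The K\"ahler rays in $\cC$ form a non-empty interval stable under a non-trivial translation. So all of $\cC$ is K\"ahler. If $v\in S$ were bad, $r_v$ would lift to an involution in $\cN$ commuting with $H$, and this would be a symplectic automorphism. We would get a symplectic automorphism of order $10$, contrary to (1.0B).
\end{proof}

\begin{lemma}
Let $g\in O(M)$ act on a positive plane $P$ as a rotation with eigenvalues $\alpha^{\pm1}$, and on $P^\perp$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. If $\alpha$ is not a root of unity, then $S=0$. Otherwise $S$ and $T$ have rank $2$, $S$ is anisotropic, $T$ has no isometry of order $3$, and $\alpha^4=1$.
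\end{lemma}

\begin{proof}
The $g$-stable lattice $S$ cannot have rank $1$. If it has rank $2$, so has $T$, and $\alpha$ is a root of unity. Conversely, if $\alpha^n=1$, then $P=\ker(g^n-1)$ is rational, so $S$ and $T$ have rank $2$. In that case $S$ has an isometry of infinite order, so $-\det S$ is not a square. As $\det S\cdot\det T$ is $-3$ times a square, $T$ is not of the form $A_2(m)$. So the rotations of $T$ have order dividing $4$.
\end{proof}

\begin{keyprop}
If $G$ is infinite, then $\tau$ is injective. Hence $\bar G\cong\Z$ or $D_\infty$.
\end{keyprop}

\begin{proof}
Suppose that $\ker\tau\ne1$. Then $P^\perp$ is the fixed space of $\ker\tau$, so $S$ has rank $2$. By (2.2), applied to a translation, $S$ is anisotropic and $\ker\tau$ contains $(-1)_T\oplus1_S$. So the glue group $M/(T\oplus S)$ is $2$-elementary, of order $\delta\in\{1,2,4\}$. With $\Delta=-\det S$ we have
\[
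\Delta\cdot\det T=300\,\delta^2 .
\]
If $\delta>1$, both determinants are even, hence divisible by $4$. If $\delta=4$, both are divisible by $8$. Indeed, otherwise the glue group would be the whole $2$-part of one of $A_S$, $A_T$. The $2$-part of the other would then be the sum of the glue group and $R_2$, and would have length $4$.

It follows that $\Delta$ is a non-square discriminant dividing $600$. Moreover $S\otimes\Z_5$ is an orthogonal summand of $M\otimes\Z_5$, so $Q|_S$ is divisible by $5$ if $25\mid\Delta$. By the classical lists of binary forms, $Q|_S$ is equivalent to one of the forms below, or to $5$ times one of those of discriminant $8$, $12$ or $24$. Here $[a,c]=ax^2-cy^2$.
\[
\begin{array}{r|l@{\qquad}r|l}
5&x^2+xy-y^2&24&[6,1],\ [1,6]\\
8&[2,1]&40&[10,1],\ [2,5]\\
12&[3,1],\ [1,3]&60&[15,1],\ [5,3],\ [3,5],\ [1,15]\\
20&[5,1],\ \ 2(x^2+xy-y^2)&120&[30,1],\ [10,3],\ [2,15],\ [1,30]
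\end{array}
\]
In each case we find a bad vector, contradicting (2.1)(3).

In the diagonal cases the reflection in $(0,1)$ is trivial on $\frac12S/S$. So it extends to $M$ by the identity on $T$, and $(0,1)$ is bad because $Q(0,1)\ne-2$. For $\Delta=5$, the vector $(0,1)$ has $Q=-1$ and is bad.

In the remaining case $S=\Z[\phi]$ with $\phi=(1+\sqrt5)/2$ and $Q=2\Nm$, and $\delta\le2$. The vectors $\sqrt5\,\phi^{2j}$ have $Q=-10$. The corresponding reflections $u\mapsto\phi^{4j}\bar u$ induce all three transpositions of the non-zero elements of $S/2S=\F_4$. One of them fixes the glue group, so one of these vectors is bad.
\end{proof}

To describe the isometries with $S=0$, identify $(x,y,\beta)\in M$ with the Hermitian matrix
\[
Z=\begin{pmatrix}x&10\beta\\10\bar\beta&-10y\end{pmatrix},\qquad\det Z=-10\,Q(x,y,\beta).
\]
The identity component of $O(M_\R)$ consists of the maps $g_\gamma:Z\mapsto\gamma Z\gamma^*/|\det\gamma|$ with $\gamma\in GL_2(\C)$. If $z$ is the ratio of the eigenvalues of $\gamma$, then $g_\gamma$ has eigenvalues $|z|^{\pm1}$ and $(z/|z|)^{\pm1}$, and $z+z^{-1}+2=(\operatorname{tr}\gamma)^2/\det\gamma$.

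\begin{lemma}
The map $g_\gamma$ preserves $M$ if and only if $\gamma$ is proportional to a matrix
\[
\begin{pmatrix}da&b\\10c&de\end{pmatrix}\quad\text{of determinant }\pm d,\qquad a,b,c,e\in\cO,\quad d\in\{1,2,5,10\}.
\]
The values of $(\operatorname{tr}\gamma)^2/\det\gamma$ for these matrices form the set $\mathcal J$.
\end{lemma}

\begin{proof}
Multiplying out shows that these matrices preserve $M$. Conversely, the products $\frac1{10}Z\operatorname{adj}(Z')$ with $Z,Z'\in M$ span over $\cO$ the Eichler order $\left(\begin{smallmatrix}\cO&\cO\\10\cO&\cO\end{smallmatrix}\right)$, and $g_\gamma$ acts on these products as conjugation by $\gamma$. So $\gamma$ normalizes this order. The ring $\cO$ is principal, and $2$ and $5$ are prime in it. Hence the normalizer is generated by scalars, units of the order and Atkin--Lehner matrices. As the units of $\cO$ are $\pm$ squares, we get the stated form.

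For such a matrix $J=(\operatorname{tr}\gamma)^2/\det\gamma=\pm ds^2$, where $s=a+e$. A given $s$ occurs if and only if $da(s-a)\equiv\pm1\pmod{10/d}$ has a solution $a\in\cO$. For odd $d$, solvability modulo $2$ means that $s\bmod2$ lies in $\F_2$, that is, $J\in\Z[\sqrt{-3}]$. For $5\nmid d$, solvability modulo $5$ means that the discriminant $\pm d(J-4)$, or equivalently $J-4$, is a square in $\F_{25}$. At a prime dividing $d$, the corresponding condition on $J$ holds automatically.
\end{proof}

\section{The proofs of Theorems A, B and C}

\noindent\textbf{(3.1). Theorem A for finite $G$.} All the pairs occur by Example 1.1. Conversely, $\bar G$ embeds in $C_I\times C_2$ by (2.0), where $I=I(G)$. A non-trivial element of $\bar G$ with $\alpha=1$ is a reflection $r_v$ with $v\in S$ primitive and negative. As no symplectic automorphism has order $10$, it has $\eps=-1$, so $Q(v)=-2$. For $I\le2$ this leaves only the pairs in the table.

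Let $I\ge3$ and take $g$ with $\alpha(g)\neq\pm1$. Then $P^\perp$ is the fixed space of $g^2$, so $T$ has rank $2$ and $I\in\{3,4,6\}$. If $I=4$, then $\eps=\alpha^2$ by (1.4)(3). So $\alpha$ is injective on $\bar G$, and $G=A_5:C_4$.

If $3\mid I$, an element of order $3$ in $\bar G$ acts trivially on $S$. Hence $M\otimes\Z_2=(T\oplus S)\otimes\Z_2$. By (1.3), $T=A_2(10k)$, so $S$ is unimodular at $2$ and has no reflective vector with $Q=-2$. Thus $\bar G=C_3$ or $C_6$, and $G$ is $A_5\times C_3$, $A_5\times C_6$ or $S_5\times C_3$.

\medskip
\noindent\textbf{(3.2). Theorem A for infinite $G$.} By (2.3), $\bar G$ is $\Z$ or $D_\infty$. The possible values of $\eps$ on the standard generators give the five groups. They are not isomorphic, since $H$ is the last term of the derived series and so $(\bar G,\eps)$ is an invariant of $G$.

If $\bar G=\Z$, then $I\in\{1,2,4,\infty\}$ by (2.2), and $I=4$ forces $\eps\ne1$ by (1.4)(3). If $\bar G=D_\infty$, then $I\le2$, because $\bar G$ is generated by two involutions. If $I=1$, both have $\eps=-1$, as in (3.1).

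For existence consider the following reflective vectors $v=(x,y,\beta)$ and $v'=(x',y',\beta')$. Here $\Delta=(v\cdot v')^2-4Q(v)Q(v')$.
\[
\begin{array}{c|c|c|c|c|c|c}
&v&v'&Q(v),\,Q(v')&xy'-x'y&\Delta&\ell\\ \hline
\text{(i)}&(1,1,0)&(6,-2,1)&1,\ -2&-8&24&3\\
\text{(ii)}&(1,1,0)&(22,-4,3)&1,\ 2&-26&316&79\\
\text{(iii)}&(2,-4,1)&(2,-6,-\zeta)&2,\ -2&-4&116&29
\end{array}
\]
Let $P$ be the orthogonal complement of $v$ and $v'$. We claim that $S$ has no bad vector. Since $xy'-x'y$ is prime to $15$, (1.2)(2) excludes reflective vectors with $Q$ divisible by $3$ or $5$. Also $Q$ does not take the value $-1$ on $S_\Q$, because $\ell$ divides $\Delta$ exactly once and $-Q(v)$ is a non-square modulo $\ell$. This proves the claim, so (2.1)(2) applies.

Put $a=-r_v$. Put $b=r_{v'}$ in (i) and (iii), and $b=-r_{v'}$ in (ii). These preserve $\cC$ and the oriented plane $P$, and they generate $D_\infty$. The pair $(\alpha,\eps)$ of such an involution is $(-1,1)$, $(-1,-1)$ or $(1,-1)$ according as its vector has $Q=1$, $2$ or $-2$. We obtain:
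\[
\begin{array}{c|c|c|c}
&\bar G&G&I\\ \hline
\text{(i)}&\langle a,b\rangle&(A_5\times C_2)*_{A_5}S_5&2\\
\text{(i)}&\langle a,bab\rangle&A_5\times D_\infty&2\\
\text{(i)}&\langle b,aba\rangle&S_5*_{A_5}S_5&1\\
\text{(i)}&\langle ab\rangle&A_5:\Z&2\\
\text{(i)}&\langle(ab)^2\rangle&A_5\times\Z&1\\
\text{(ii)}&\langle ab\rangle&A_5:\Z&1\\
\text{(iii)}&\langle a,b\rangle&S_5*_{A_5}S_5&2\\
\text{(iii)}&\langle ab\rangle&A_5\times\Z&2
\end{array}
\]
The case $I=4$ is realized in (3.3). For $I=\infty$ take
\[
\gamma=\begin{pmatrix}\sqrt{-3}&1+\sqrt{-3}\\-10&3\sqrt{-3}-10\end{pmatrix},\qquad\det\gamma=1 .
\]
Here $z+z^{-1}=50-80\sqrt{-3}$ is neither real nor purely imaginary. By (2.2), $z/|z|$ is not a root of unity and $S=0$, so (2.1)(2) applies. Modulo $5$, the map $g_\gamma$ multiplies $(1,0)\in U/5U$ by $3$. So $\eps(g_\gamma)=-1$, and $g_\gamma$ and $g_\gamma^2$ give $A_5:\Z$ and $A_5\times\Z$. \qed

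\medskip
\noindent\textbf{(3.3). Proof of Theorem B.} Part (2) follows from (2.2), (2.4) and (2.1)(2), since $\mathcal J$ is stable under conjugation and $P$ may be given either orientation. The surface is not projective because $S=\NS(X)^H$ is zero.

For (1), let $I(G)=4$. By (2.2) and (1.3), $T_X=T=\langle2m\rangle^{\oplus2}$ with $m$ prime to $30$. So $-\det S$ is $3$ times a square. Hence $\lambda$ is a unit of norm $1$ in $\Q(\sqrt3)$, say $\lambda=(2+\sqrt3)^n$. At the primes dividing $m$ the lattice $M$ is unimodular, so there $A_T$ and $A_S$ are isomorphic as $g$-modules. They are killed by $g^2+1$ and by $g^2-2x_ng+1$, whence $m\mid x_n$. If $m=1$, then $(-1)_T\oplus1_S$ extends to $M$. It fixes a K\"ahler class, so it lifts to an automorphism. Adjoining this to $G$ contradicts (2.3). So $m>1$.

Conversely, let $m>1$ be an odd divisor of $x_n$. Then $3y_n^2\equiv-1\pmod m$, so every prime factor of $m$ is $\equiv1\pmod3$. Put
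\[
T=(\Z[i],\ Q=m\Nm),\qquad S=(\Z[\sqrt3],\ Q=5m\Nm),\qquad g=\bigl(i,(2+\sqrt3)^n\bigr).
\]
Choose $c\in\Z[\sqrt3]$ with $5\Nm(c)\equiv-1\pmod m$. Let $M'$ be generated by $T\oplus S$ and the vectors
\[
\tfrac12\bigl(1+i,\ 1+\sqrt3\bigr),\qquad \tfrac1m\bigl(a+bi,\ c(a+by_n\sqrt3)\bigr)\quad(a,b\in\Z).
\]
This is an even lattice in which $T$ and $S$ are primitive. It is stable under $g$, because $(2+\sqrt3)^n\equiv y_n\sqrt3\pmod m$.

The group $A_{M'}$ has order $300$. The non-zero elements of its $2$-part are represented by $\frac12(1+i,0)$, $\frac12(1,1)$ and $\frac12(i,1)$, all with $Q\equiv\frac12\pmod\Z$. Its $3$-part is generated by $\frac13(0,\sqrt3)$, and $Q(0,\sqrt3)/3=-5m\equiv1\pmod3$. Its $5$-part is the anisotropic plane $m(x^2-3y^2)$. So $M'\cong M$ by (1.2) and (1.0D). All values of $Q$ on $S$ are divisible by $m$, so $S$ has no reflective vector. Now (2.1)(2) gives the action. \qed

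\medskip
\noindent\textbf{(3.4). Proof of Theorem C.} Here $H$ denotes the given perfect group, which is symplectic. Let $T_X$ be the smallest primitive sublattice of $L$ whose complexification contains $\omega_X$. It is $G$-stable and lies in $L^H$, so its rank is $2$, $3$ or $4$.

If the rank is $2$, then $I(G)\in\{1,2,3,4,6\}$. If it is $3$, each $g\in G$ has on $T_X$ the eigenvalues $\alpha(g)^{\pm1}$ and $e=\det(g|T_X)=\pm1$. Since $(g-e)T_X$ has smaller rank, minimality gives $\alpha(g)=e$, so $I(G)\le2$. If the rank is $4$, then $H\cong A_5$ and $T_X=M$. By minimality $\ker\alpha$ acts trivially on $M$. So it is finite, and equals $H$ by (1.0B). Thus $H$ is normal and Theorem A applies. Finally, if $H$ is normal and $H\not\cong A_5$, then $G$ preserves two complementary definite lattices and is finite. This proves (1) and (2).

For (3), let $I(G)\in\{3,4,6\}$. By the above, (3.1) and (2.2), $T_X$ has rank $2$. So it is $A_2(m)$ or $\langle2m\rangle^{\oplus2}$. If $H$ contains $A_5$, then (1.3) gives the stated conditions.

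Otherwise $H=L_2(7)$, and we use (1.0C). The lattice $L^H$ is unimodular outside $14$. Its radicals modulo $2$ and $7$ have dimensions $1$ and $2$, and they are anisotropic for $Q/2$ and $Q/7$. The argument of (1.3) gives $m\mid14$, which settles the case $\langle2m\rangle^{\oplus2}$. If $T_X=A_2(m)$, then $T_X/7T_X$ meets the radical, so $7\mid m$ and $T_X/7T_X$ equals the radical. This is impossible, since $x^2+xy+y^2$ is isotropic modulo $7$.

Conversely, let $T_X$ be as stated. A K3 surface of Picard number $20$ is determined by its oriented transcendental lattice, so $A_5$ acts on $X$ by (1.3) and (2.1)(1). Every rotation of $T_X$ extends to $L$, by (1.0D) applied to $\NS(X)$. Since $\NS(X)$ contains $U$, we may correct the extension by the reflection in a vector of square $2$ so that it preserves the positive cone. A further correction by the Weyl group makes it an automorphism. Together with $A_5$ it generates the required group. \qed

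\section{The proof of Theorem D}

\noindent\textbf{(4.0).} Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p$, with ring of Witt vectors $W$. Let $G\subseteq\Aut(X)$ have a normal subgroup $H\cong A_5$. Put $N=\NS(X)$. We use the Tate conjecture for K3 surfaces [MP, KMP] and the following facts; see [Hu, Chapters 17 and 18] for background.

\smallskip
\noindent\textbf{4.0A.} The traces of an endomorphism on $\ell$-adic and crystalline $H^2$ are equal integers [KM]. Symplectic automorphisms of order $2,3,5$ different from $p$ have traces $6,4,2$ [DK].

\smallskip
\noindent\textbf{4.0B.} Let $X$ have finite height $h$. The parts of $H^2_{\rm cris}$ of slope $<1$ and $>1$ are dual and have rank $h$. The first is the Dieudonn\'e module of the formal Brauer group, whose tangent space is $H^2(X,\cO_X)$. The sublattice $N\otimes W$ is primitive in $H^2_{\rm cris}$ [GK, 10.3]. For odd $p$, the group $\Aut(X)$ acts on its orthogonal complement $T_{\rm cris}$ through a finite group [J1, 3.6].

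\smallskip
\noindent\textbf{4.0C.} Let $X$ be supersingular. Then $N$ has rank $22$ and $A_N\cong(\Z/p)^{2\sigma}$. An automorphism $g$ is diagonalizable on $A_N\otimes k$, and its eigenvalues are Frobenius conjugates of $\alpha(g)^{-1}$ ([Ny]; see [OS, \S3] for $p=2$). For odd $p$, the discriminant form is non-split, and $N$ is the only even lattice of signature $(1,21)$ with this discriminant group.

\smallskip
\noindent\textbf{4.0D.} Let $p\ge5$. If $X$ is supersingular, an isometry of $N$ which preserves the ample cone, and acts on $A_N$ as some automorphism does, comes from an automorphism [Ogus]. For each $\sigma$ there is a supersingular $X$ with $I(\Aut(X))=p^\sigma+1$ [J2].

\smallskip
Let $\chi_1,\dots,\chi_5$ be the irreducible characters of $A_5$, of degrees $1,3,3,4,5$.

\begin{lemma}
The character of $H$ on $H^2$ is, for some $j\in\{0,1,2\}$,
\[
\begin{array}{ll}
(4-j)\chi_1+j(\chi_2+\chi_3)+2\chi_4+(2-j)\chi_5&\text{if }p=2,\\
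(4-j)\chi_1+(2-j)\chi_4+(2+j)\chi_5&\text{if }p=3,\\
4\chi_1+2\chi_4+2\chi_5&\text{if }p\ge5.
\end{array}
\]
If $X$ has finite height, then $h=1$.
\end{lemma}

\begin{proof}
In finite height, the automorphisms of the formal Brauer group lie in a division algebra, which has only one element of order $2$. So $H$ acts trivially on the parts of slope $\ne1$. It also fixes an ample class. Hence the last assertion follows from the first.

The equations given by (4.0A) have the listed solutions and three more: $j=-1,-2$ for $p=3$, and $6\chi_1+\chi_2+\chi_3+2\chi_5$ for $p=5$. To exclude these we may specialize, and assume that $X$ and $H$ are defined over a finite field $\F_q$.

We claim that $H$ acts trivially on $A_N$ and on the orthogonal complement of $N$ in $H^2$. If $X$ is supersingular, this follows from (4.0C). Otherwise we argue as in [J1, 3.10]. On the non-invariant part of $H^2$, Frobenius has a rational characteristic polynomial and only the slope $1$. So its eigenvalues there, divided by $q$, are algebraic integers all of whose conjugates have absolute value $1$. They are roots of unity, and by the Tate conjecture this part is spanned by divisors. The claim follows, since $N$ is primitive in the unimodular $\ell$-adic and crystalline lattices.

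Let $g\in H$ have order $p$, and let $\Lambda$ be its coinvariant lattice in $N$. It is negative definite without $(-2)$-vectors, because $g$ fixes an ample class. In the three cases its rank is $10$, $8$ or $12$. By the claim $g$ is trivial on $A_\Lambda$. So $A_\Lambda$ is a quotient of $\Lambda^\vee/(g-1)\Lambda^\vee$, and has length at most $5$, $4$ or $3$. By (1.0D), $\Lambda$ embeds primitively in $L$, and $g$ extends by the identity on the complement. By (1.0B) the rank of $\Lambda$ must then be $12$ for $p=3$ and $16$ for $p=5$, a contradiction.
\end{proof}

\begin{prop}
The number $I=I(G)$ satisfies \textup{(1)} or \textup{(2)} of Theorem D.
\end{prop}

\begin{proof}
Let $X$ have finite height, so that $h=1$. Each $g\in G$ acts on the formal Brauer group by a unit $u\in\Z_p^\times$, which reduces to $\alpha(g)^{-1}$. So $I\mid p-1$, which settles $p=2$. For odd $p$, the unit $u$ is a root of unity by (4.0B). It is an eigenvalue of $g$ on $T_{\rm cris}^H$, which has rank at most $3$ by (4.1). The characteristic polynomial there is rational by (4.0A). Hence $I$ divides $4$ or $6$.

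Now let $X$ be supersingular. By (4.0C), $\alpha(G)$ is finite. Suppose that $I>2$, and let $\F_{p^r}$ be the field generated by $\alpha(G)$. Every irreducible $G$-submodule of $A_N$ has dimension $r$. Since $G$ preserves a non-degenerate form, a generator of $\alpha(G)$ is conjugate to its inverse. So $r$ is even and $I\mid p^{r/2}+1$. We may assume that $r\ge4$.

Let $S=N^H$, and let $K'$ be its orthogonal complement in $N$. By (4.1) and the decomposition numbers of $A_5$, the multiplicity of the trivial module in $K'/pK'$ is $2+j$ for $p=2,3$, it is $2$ for $p=5$, and it is $0$ for $p\ge7$. In $N/pN$ it is therefore at most $6$. As $H$ acts trivially on $A_N\cong pN^\vee/pN$, we get $2\sigma\le6$. So $A_N$ is irreducible of dimension $r$, and its submodule $B=(N^\vee\cap S_\Q)/S$ is $0$ or $A_N$.

\smallskip
\emph{Case $B=0$.} Then $A_N$ is a quotient of the projection of $N^\vee$ to $K'_\Q$. The multiplicities force $r=4$, $j=2$ and $p\le3$. For $p=2$ we get $I=5$, which is allowed.

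For $p=3$ we have $5\mid I$, and $K'$ has character $4\chi_5$. Choose $g\in G$ centralizing $H$ with $\alpha(g)$ of order $5$. Its order on $K'$ is finite and divisible by $5$, so some power $g'$ has order $5$ there. On the $4$-dimensional rational multiplicity space, $g'$ has characteristic polynomial $\Phi_5$. So on $K'$ it has $\Phi_5^5$. The form $x\cdot(g'-g'^{-1})y$ is alternating, whence $\det K'$ is $5^5$ times a square. But the central idempotent of $\chi_5$ is $5$-integral, so $K'\otimes\Z_5$ is an orthogonal summand of the unimodular lattice $N\otimes\Z_5$. This is a contradiction.

\smallskip
\emph{Case $B=A_N$.} Then $r=4=\operatorname{rank}S$, so $I\mid p^2+1$. We may assume that $p$ is odd. The group $B=\frac1pS/S$ is a non-degenerate subgroup of $A_S$ containing all its elements of order $p$. So it is the whole $p$-part of $A_S$. The glue group $N/(S\oplus K')$ embeds in $B^\perp\subset A_S$, so its order is prime to $p$. Hence $p\nmid\det K'$, and $A_S\cong A_N\oplus A_{K'}(-1)$ as quadratic forms.

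We claim that there is an even lattice of signature $(3,1)$ with discriminant form $A=A_{K'}(-1)$. We use the criterion [Ni2, 1.10.1]. The congruence on the signature holds, and $A$ has length at most $4$. The remaining conditions concern the primes $\ell$ at which the length is $4$, so $\ell\ne p$. They involve only the $\ell$-part of $A$ and the class of $(-1)^{t_-}|A|$ modulo squares of $\ell$-adic units, where $t_-$ is the negative index. They hold because they hold for $S$, which has signature $(1,3)$ and $|A_S|=p^4|A|$.

Thus $K'$ is the coinvariant lattice of an action of $H$ on $L$. By (1.0B) and (1.0C), $K'\cong K$. Therefore $p\ge7$, and $S=S'(p)$ with $\det S'=-300$. Since $A_N$ is non-split, $-300$ is a non-square modulo $p$, that is, $p\equiv2\pmod3$.

Finally let $I$ be even, and take $g\in G$ with $\alpha(g)=-1$. Then $g\equiv-1\pmod p$ on $S'$. So $g|_{S'}$ has determinant $1$, and its spinor norm modulo $p$ is $\det S'$, a non-square. On the other hand, $g$ preserves the positive cone and $S'$ is unimodular outside $30$. So its spinor norm is a positive divisor of $30$, up to squares. Hence $2,3,5$ are not all squares modulo $p$. For $p\equiv2\pmod3$ this says exactly that $p\not\equiv71,119\pmod{120}$.
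\end{proof}

\begin{prop}
Every integer listed in Theorem D occurs.
\end{prop}

\begin{proof}
By passing to subgroups, it suffices to realize a multiple of the given integer. Example 1.1(3) gives $I=4$ for every odd $p$. Example 1.1(1) gives $I=6$ for $p\ge7$. For $p=5$ use instead the $SL_2(\F_5)$-invariant form $f=(s^5t-st^5)^2$; the Weierstrass model then has six singular points of type $A_2$.

For $p=2$ use the form $f=(s^{15}-t^{15})/(s^3-t^3)$, which is invariant under $SL_2(\F_4)\cong A_5$. The model has five singular points of type $D_4$, and $x\mapsto\zeta x$ gives $I=3$. Consider also the double plane
\[
w^2+z^3w=z(x^4y+xy^4).
\]
Its singularities are five nodes over $z=0$, so its resolution is a K3 surface. The group $SL_2(\F_4)\times\mu_5$ acts through $(x,y)$, and $\xi\in\mu_5$ multiplies the $2$-form $dx\wedge dy$ by $\xi^2$. This gives $I=5$, and completes the cases $p\le5$.

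Let $p\ge7$. Take $\sigma=1$, or take $\sigma=2$ if $p\equiv2\pmod3$. By (4.0D) there are $X$ and $g_0\in\Aut(X)$ with $\alpha(g_0)$ of order $p^\sigma+1$. If $\sigma=2$ and $p\equiv71,119\pmod{120}$, replace $g_0$ by its square.

For $\sigma=1$, let $S$ be an even lattice of signature $(1,3)$ with discriminant form $A_M\oplus A_N$. It exists by (1.0D). For $\sigma=2$, let $S=M(-p)$. The prime-to-$p$ part of its discriminant form is isomorphic to $A_M$, by (1.2)(2) and $-p\equiv1\pmod3$. In both cases, gluing $S$ and $K$ along $A_M$ gives a lattice isomorphic to $N$, by (4.0C). Since $K$ has no $(-2)$-vectors, we can choose the isomorphism so that $S$ contains an ample class. Then $H$ acts on $X$ by (4.0D). The $p$-part of $A_S$ is $A_N$.

We claim that some $g_S\in O(S)$ preserves the positive cone and acts on $A_N$ as $g_0$ does.

For $\sigma=1$, the map $O(S)\to O(A_S)$ is onto. Each $S\otimes\Z_\ell$ has an even unimodular summand of rank $2$, and $S$ is alone in its genus. So $S$ has a vector of square $2$. The reflection in it is trivial on $A_S$ and exchanges the two cones, which proves the claim.

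For $\sigma=2$ we have $O(S)=O(M)$ and $O(A_N)=O(M/pM)$. The matrices of determinant $1$ in (2.4) reduce onto $SL_2(\F_{p^2})$. So they give the whole common kernel of the determinant and the spinor norm in $O(M/pM)$, and this contains every square. The reflections in
\[
(1,1,0),\quad(2,-4,1),\quad(0,0,1),\quad(0,0,\sqrt{-3})
\]
also preserve the positive cone of $S$. Their spinor norms on $M$ are $1,2,10,30$. Hence we get all of $O(M/pM)$ unless $2,3,5$ are all squares modulo $p$. In that case $g_0$ is a square, so the claim holds.

By (1.4)(1), $g_S$ extends to an isometry $g$ of $N$ normalizing $H$. There is a unique element $w$ of the Weyl group such that $wg$ preserves the ample cone. By uniqueness $w$ commutes with $H$, and it acts trivially on $A_N$. By (4.0D) and (4.0C), $wg$ is an automorphism normalizing $H$ with $\alpha(wg)=\alpha(g_0)$. This proves the proposition, and with it Theorem D.
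\end{proof}

\begin{remark}
In the case $\sigma=2$ above, every class in the positive cone of $S$ is ample. Otherwise, as in (2.1)(2), $S$ would contain the sum $v$ of an orbit of curves forming an $ADE$ configuration. Then $-Q(v)$ is the number of connected components, which divides $60$, whereas $p\mid Q(v)$. So a subgroup of finite index in $O(M)$ acts on $X$ and commutes with $H$. In particular, the product of $A_5$ with a free group of any finite rank acts on $X$.
\end{remark}

\end{document}
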